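\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathsf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\emph{Step #1}}}
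\newcommand{\HEAD}[1]{\medskip\noindent\textbf{\emph{#1.}}}

\begin{document}

\title[Infinitesimal expansions and smooth unfoldings]{Infinitesimal expansions and smooth unfoldings\\ of rectifiable Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The carpenter's rule theorem of Connelly, Demaine and Rote rests on the existence, for every nonconvex simple polygon, of a velocity field that preserves the edge lengths and increases all other distances. Pardon extended the theorem to rectifiable Jordan curves by approximation. He conjectured that such velocity fields exist for these curves as well, and that the unfolding can be chosen smooth in time.

We show that both conjectures are false. We also show that the first one is true for every curve that is locally the graph of a continuous function; for this class, expansion was known only away from the diagonal.

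The positive result comes from a Markov chain that moves along segments not crossing the curve: the mass that passes from one side of the curve to the other gives the angular velocities. We then construct a curve, polygonal except at a single point, all of whose expansive velocity fields are rigid. Finally, we prove that a typical rectifiable Jordan curve, in the sense of Baire, has no unfolding with trajectories of class $C^{1,\alpha}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expansive motions, along which no mutual distance decreases, are the basic device for unfolding planar linkages, because they cannot create self-intersections. Let $z_1,\dots,z_n$ be the vertices of a nonconvex simple polygon without straight angles. \textsc{Connelly}, \textsc{Demaine} and \textsc{Rote} \cite{CDR} proved that there are velocities $v_1,\dots,v_n$ with
\begin{equation}\label{eq:CDR}
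 (v_i-v_j)\cdot(z_i-z_j)=0\ \text{ if $z_i,z_j$ are adjacent},\qquad
 (v_i-v_j)\cdot(z_i-z_j)>0\ \text{ for all other $i\ne j$}.
\end{equation}
By integrating such velocities they obtained the carpenter's rule theorem: every simple polygon can be made convex by an expansive motion that preserves its edge lengths. Their proof of \eqref{eq:CDR} combines linear programming duality with the Maxwell--Cremona lifting of a self-stress. An approach through pseudo-triangulations is developed in \cite{Streinu,RSS}, and an energy method in \cite{CDIO}. The theorem does not extend to trees, which can lock \cite{Trees,CDR2}.

The continuous version is due to \textsc{Pardon}. Let $\T=\R/\mathbb Z$, and let $\cJ$ be the set of Jordan curves $\gamma\colon\T\to\R^2$ of length one, parametrized by arc length. By \cite[Thm.~2.2]{Pardon}, every $\gamma\in\cJ$ has an \emph{unfolding}: a continuous map $(\tau,s)\mapsto h_\tau(s)$ on $[0,1]\times\T$ such that
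\begin{equation}\label{eq:unfolding}
 h_\tau\in\cJ,\qquad h_0=\gamma,\qquad h_1\text{ is convex},\qquad
 \tau\mapsto|h_\tau(s)-h_\tau(t)|\text{ is nondecreasing for all }s,t .
\end{equation}
The unfolding is a limit of polygonal motions, and the limit procedure gives no information on velocities.

The counterpart of \eqref{eq:CDR} is as follows. We call \emph{bending} of $\gamma$ an absolutely continuous map $v\colon\T\to\R^2$ with $v'\cdot\gamma'=0$ a.e., and we set
\begin{equation}\label{eq:E}
 \E_v(s,t):=\big(v(t)-v(s)\big)\cdot\big(\gamma(t)-\gamma(s)\big).
\end{equation}
A pair $(s,t)$ is \emph{admissible} if the segment $[\gamma(s),\gamma(t)]$ is not contained in the curve. A bending is \emph{expansive} if $\E_v\ge0$ on $\T^2$, and \emph{strictly expansive} if in addition $\E_v>0$ at every admissible pair.

\HEAD{Pardon's conjectures}
Two of the conjectures that close \cite{Pardon} concern arbitrary rectifiable curves. In our terminology they read:
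\begin{itemize}
\item[(C1)] every nonconvex $\gamma\in\cJ$ has a strictly expansive bending;
\item[(C2)] every $\gamma\in\cJ$ has an unfolding that depends smoothly on $\tau$.
\end{itemize}
A further conjecture, on smooth initial curves, is not addressed here.

The closest result to (C1) that we know of is \cite[Cor.~3.2]{Pardon}. It applies to nonconvex curves that are \emph{locally graph-like}:
\begin{equation}\label{eq:graph}
 \text{for every $s\in\T$ there is a linear $\xi_s\colon\R^2\to\R$ such that $\xi_s\circ\gamma$ is strictly increasing near $s$.}
\end{equation}
For every \emph{closed} set $V$ of admissible pairs, it provides a bending with $\E_v>0$ on $V$. Such a set avoids a neighbourhood of the diagonal, where the sign of $\E_v$ is not controlled. Hence the bending need not be expansive. As explained in \cite[Sec.~3.2]{Pardon}, the duality argument used there requires $V$ to be closed. Duality for frameworks with infinitely many constraints is also studied in \cite{Ashton}.

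\HEAD{Overview of our results}
We prove that:
\begin{enumerate}
\item (C1) holds for all curves satisfying \eqref{eq:graph};
\item (C1) is false in general, already for a curve that violates \eqref{eq:graph} at only one point;
\item (C2) is false for a residual set of curves.
\end{enumerate}

\HEAD{Bendings generated by splitting mass}
Our construction is direct. We move mass in the plane by repeatedly splitting an atom between the endpoints of a segment through it, keeping the barycenter fixed. The segments may touch the curve but may not cross it. Mass can therefore change side only by stopping at a point of the curve and leaving along a segment on the other side.

Suppose that mass enters the convex hull of the curve in this way and eventually leaves it. In \textsl{\bfseries Proposition~\ref{prop:bending}} we place a hinge wherever mass changes side, with angular velocity equal to the net mass entering the interior there. The resulting bending is expansive \emph{for all pairs}, by Jensen's inequality. Under \eqref{eq:graph}, a Markov chain with finitely many states carries any atom off the curve out of the convex hull. This leads to \textsl{\bfseries Theorem~\ref{thm:graph}}, which gives a Lipschitz, strictly expansive bending.

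Iterated splittings and the hulls they generate are standard in the theory of laminates and separate convexity \cite{MP,Muller}. There the directions of the segments are restricted, whereas here the restriction is on their position.

\HEAD{An infinitesimally locked curve}
It is well known that three bars meeting at a vertex, and not contained in a half-plane, admit no nonrigid expansive motion; cf.\ \cite{CDR,RSS}. A Jordan curve has no such vertex, but it can imitate one. Two disjoint edges that overlap and are nearly collinear act almost like a single bar. In \textsl{\bfseries Theorem~\ref{thm:locked}} we use infinitely many overlaps, with summable errors, to build two of the three bars. The resulting curve has no expansive bending other than the rigid ones.

\HEAD{Regularity in time}
A small double spiral with $N$ turns forces some chords to rotate about $N$ times during any unfolding, and these chords cannot shrink. \textsl{\bfseries Theorem~\ref{thm:generic}} turns this into a statement on typical curves: every unfolding has infinite length in $W^{1,1}$, and most of its trajectories are not of class $C^{1,\alpha}$ for any $\alpha>0$.

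\medskip
The splitting construction can be seen on the simplest nonconvex polygon.

\begin{example}
Consider the quadrilateral with consecutive vertices $a=(-1,0)$, $r=(0,1)$, $b=(1,0)$, $c=(0,2)$, and let $q=(0,\frac32)$. Inside it, split a mass $6$ at $r$ between the points $(\pm\frac13,1)$. Split these two atoms along $[a,q]$ and $[b,q]$, and then split the mass $4$ collected at $q$ along $[r,c]$. The net change is $\delta_a+\delta_b+2\delta_c-4\delta_r$.

From the outer side, we can supply the mass $4$ to $r$ along the vertical axis, and remove the atoms at $a,b,c$ along supporting lines. The angular velocities are thus
\[
 \lambda=4\delta_r-\delta_a-\delta_b-2\delta_c .
\]
By formula \eqref{eq:E-lambda} below, $\E_v$ equals $8$ on the diagonal $[a,b]$ and $1$ on the diagonal $[r,c]$.
\end{example}

\noindent\textbf{Plan of the paper.}
\begin{itemize}
\item[-] Section~\ref{s:2} fixes the notation and introduces free segments and splittings.
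\item[-] Section~\ref{s:3} shows how splittings generate expansive bendings.
\item[-] Section~\ref{s:4} proves (C1) for locally graph-like curves.
\item[-] Sections~\ref{s:5} and~\ref{s:6} disprove (C1) and (C2). Each can be read on its own.
\item[-] The Appendix contains two elementary lemmas used in Section~\ref{s:6}.
\end{itemize}

\section{Notation and preliminary results}\label{s:2}

The normalization of the length is immaterial, since all our statements are invariant under dilations. We identify maps on $\T$ with $1$-periodic maps on $\R$. For $\gamma\in\cJ$ we use the following symbols.

\begin{center}\small
\begin{tabular}{ll}
$[a,b]$ & closed segment with endpoints $a,b\in\R^2$\\
$J$ & rotation by $\pi/2$, so that $Ja\cdot b=\det(a,b)$\\
$\Gamma$, $C$ & the image $\gamma(\T)$ and its convex hull\\
$\Omega^+$, $\Omega^-$ & bounded and unbounded component of $\R^2\setminus\Gamma$\\
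$\cS^+$, $\cS^-$ & cones generated by inner and outer splittings (Definition~\ref{def:split})\\
$\cO$ & finitely supported signed measures on $\R^2\setminus C$\\
$\hull K$ & free hull of a set $K$ (Definition~\ref{def:split})
\end{tabular}
\end{center}

The curve is \emph{convex} if $\Omega^+$ is convex. An \emph{arc} is a set $\gamma([\alpha,\beta])$ with $\alpha<\beta<\alpha+1$; its interior points are those other than $\gamma(\alpha),\gamma(\beta)$. A bending is \emph{rigid} if $v=b+cJ\gamma$ for some $b\in\R^2$ and $c\in\R$.

By the Jordan curve theorem, $\partial\Omega^+=\partial\Omega^-=\Gamma$, and the winding number of $\gamma$ is $0$ on $\Omega^-$ and $\pm1$ on $\Omega^+$. In Sections~\ref{s:3} and~\ref{s:4} we orient $\gamma$ so that it is $+1$.

\subsection{Exposed points}
Straszewicz's theorem \cite[Thm.~18.6]{Rockafellar} implies that a compact convex set is the closed convex hull of its exposed points. We use it in the following form.

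\begin{lemma}\label{l:exposed}
Let $F\subset\R^2$ be compact, let $S$ be a segment, and suppose that $d:=\max_F\dist(\cdot,S)>0$. Then there are $z\in F$ with $\dist(z,S)>d/2$ and a line through $z$ that leaves $F\setminus\{z\}$ in an open half-plane.
\end{lemma}

\begin{proof}
The exposed points of $\conv F$ belong to $F$. They cannot all lie in the closed convex set $\{\dist(\cdot,S)\le d/2\}$, which does not contain $F$.
\end{proof}

A point $z\in\Gamma$ is \emph{locally exposed} if, in a neighbourhood of $z$, the set $\Gamma\setminus\{z\}$ lies strictly on one side of a line through $z$. We call this an \emph{exposing line}. The exposed points of $C$ are locally exposed, so there are at least three such points. Applying Lemma~\ref{l:exposed} to an arc and its chord, we see that
\begin{equation}\label{eq:straight}
 \text{an arc with no locally exposed interior point is a segment.}
\end{equation}

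\subsection{Free segments and splittings}

\begin{definition}\label{def:split}
A nondegenerate segment $[a,b]$ is \emph{free} if it meets $\Gamma$ in a finite set and is contained in $\overline{\Omega^+}$ or in $\overline{\Omega^-}$. It is called \emph{inner} or \emph{outer} accordingly. A \emph{splitting} along it is a measure
\begin{equation}\label{eq:split}
 \mathfrak s=\vartheta\delta_a+(1-\vartheta)\delta_b-\delta_{\vartheta a+(1-\vartheta)b},\qquad 0<\vartheta<1 .
\end{equation}
We denote by $\cS^+$ (resp.\ $\cS^-$) the set of finite nonnegative combinations of splittings along inner (resp.\ outer) free segments, and we set $\cS:=\cS^++\cS^-$.

The \emph{free hull} $\hull K$ of $K\subset\R^2$ is the smallest set that contains $K$ and contains every free segment whose endpoints it contains.
\end{definition}

A segment is free in each of the following cases:
\begin{itemize}
\item[(F1)] its relative interior does not meet $\Gamma$;
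\item[(F2)] it lies on an exposing line at $z$ and meets $\Gamma$ only at $z$.
\end{itemize}
For (F2), observe that a small closed half-disc at $z$, with $z$ removed, misses $\Gamma$ and connects the two parts of the segment.

\begin{lemma}\label{l:hull}
If $p\in\hull K$, there is a finitely supported probability measure $\pi$ on $K$ with $\pi-\delta_p\in\cS$.
\end{lemma}

\begin{proof}
The points of $K$ have this property. Suppose that the endpoints $a,b$ of a free segment have it, with measures $\pi_a,\pi_b$. Then $p=\vartheta a+(1-\vartheta)b$ has it with $\pi=\vartheta\pi_a+(1-\vartheta)\pi_b$, because $\pi-\delta_p=\mathfrak s+\vartheta(\pi_a-\delta_a)+(1-\vartheta)(\pi_b-\delta_b)$.
\end{proof}

\section{Splittings and expansive bendings}\label{s:3}

The result of this section holds for every $\gamma\in\cJ$. We say that two segments \emph{cross} if they are not parallel and meet at a point interior to both.

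\begin{proposition}[The bending generated by splittings]\label{prop:bending}
Let $m^\pm\in\cS^\pm$ satisfy $m^++m^-\in\cO$. Then $\lambda:=-m^+$ is supported on $\Gamma$, and
\begin{equation}\label{eq:v}
 v(s):=\int_0^s\omega(r)\,J\gamma'(r)\dd r,\qquad \omega(r):=\lambda\big(\gamma([0,r])\big)\quad\text{for } r\in[0,1),
\end{equation}
defines an expansive bending of $\gamma$.

Moreover, suppose that a splitting along a segment $[a,b]$ disjoint from $\Gamma$ occurs in $m^+$ or $m^-$ with a positive coefficient. Then $\E_v(s,t)>0$ whenever $[\gamma(s),\gamma(t)]$ crosses $[a,b]$.
\end{proposition}

\begin{proof}
The measure $m^+$ is supported in $\overline{\Omega^+}\subset C$. On $\Omega^+$ both $m^-$ and $m^++m^-$ vanish, so $m^+$ is supported on $\Gamma$. Splittings annihilate affine functions, hence so does $\lambda$. Therefore
\[
 v(1)=\int J\big(\gamma(1)-z\big)\dd\lambda(z)=0=v(0),
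\]
and $v$ is a Lipschitz bending.

Fix representations of $m^\pm$ as combinations of splittings. The segments involved meet $\Gamma$ in a finite set. We first consider $0\le s<t<1$ such that $x:=\gamma(s)$ and $y:=\gamma(t)$ lie outside this set. Put
\[
 A:=\gamma([s,t]),\qquad A':=\gamma([t,s+1]),\qquad \ell(z):=\det(x-z,y-z).
\]
The function $\ell$ is affine and vanishes exactly on the line through $x$ and $y$.

\STEP{1: a formula for $\E_v$.}
From \eqref{eq:v} we get $v(t)-v(s)=\omega(s)J(y-x)+\int_AJ(y-z)\dd\lambda(z)$. Since $J(y-z)\cdot(y-x)=\ell(z)$,
\begin{equation}\label{eq:E-lambda}
 \E_v(s,t)=\int_A\ell\dd\lambda .
\end{equation}

\STEP{2: two locally convex functions.}
The functions constructed here play the role of a Maxwell--Cremona lifting for the single strut $[x,y]$.

For $z\notin A$ let $\theta(z)$ be the increment of the argument of $\gamma(\cdot)-z$ on $[s,t]$. For $z\notin A'$ let $\theta'(z)$ be the increment on $[t,s+1]$. Both functions are continuous, and $\theta+\theta'$ equals $2\pi$ on $\Omega^+$ and $0$ on $\Omega^-$. Hence the formulas
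\[
 \theta^+:=\begin{cases}\theta&\text{on }\overline{\Omega^+}\setminus A,\\ 2\pi-\theta'&\text{on }\overline{\Omega^+}\setminus A',\end{cases}
 \qquad
 \theta^-:=\begin{cases}\theta&\text{on }\overline{\Omega^-}\setminus A,\\ -\theta'&\text{on }\overline{\Omega^-}\setminus A'\end{cases}
\]
are consistent and define continuous functions on $\overline{\Omega^\pm}\setminus\{x,y\}$.

Each $\theta^\pm(z)$ is a determination of the angle from $x-z$ to $y-z$. Thus $\sin\theta^\pm$ has the sign of $\ell$, and $\theta^\pm(z)$ is an odd multiple of $\pi$ exactly when $z\in[x,y]$. On $\overline{\Omega^\pm}\setminus\{x,y\}$ we define
\[
 \psi^\pm:=-\Big\lfloor\frac{\theta^\pm}{2\pi}+\frac12\Big\rfloor\,\ell .
\]
Near a point outside $[x,y]$ the integer factor is constant, and $\psi^\pm$ is affine. Near a point where $\theta^\pm=(2k+1)\pi$, the factor equals $k$ where $\ell>0$ and $k+1$ where $\ell<0$. There we have
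\begin{equation}\label{eq:kink}
 \psi^\pm=-k\ell+\ell_-,\qquad \ell_-:=\max\{-\ell,0\}.
\end{equation}
Consequently $\psi^\pm$ is convex along every segment contained in $\overline{\Omega^\pm}\setminus\{x,y\}$. Furthermore,
\begin{equation}\label{eq:jump}
 \psi^+-\psi^-=-\ell\,\mathbf 1_A\quad\text{on }\Gamma\setminus\{x,y\},\qquad \psi^-=0\quad\text{on }\R^2\setminus C .
\end{equation}
The first identity holds because $\theta^+-\theta^-$ equals $2\pi$ in the interior of $A$ and $0$ in the interior of $A'$. The second holds because $|\theta|<\pi$ outside $C$.

\STEP{3: conclusion.}
By \eqref{eq:E-lambda}, \eqref{eq:jump} and the assumption $m^++m^-\in\cO$,
\begin{equation}\label{eq:jensen}
 \E_v(s,t)=\int(\psi^+-\psi^-)\dd m^+=\int\psi^+\dd m^++\int\psi^-\dd m^- .
\end{equation}
By convexity, every splitting gives a nonnegative contribution to the right-hand side. So $\E_v\ge0$ on a dense set of pairs, and by continuity everywhere.

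Finally, let $c\,\mathfrak s$, with $c>0$, be a term along a segment $[a,b]$ disjoint from $\Gamma$. If $[x,y]$ crosses $[a,b]$, then \eqref{eq:kink} holds on all of $[a,b]$ with a single $k$. Hence \eqref{eq:jensen} gives
\[
 \E_v(s,t)\ge c\int\ell_-\dd\mathfrak s .
\]
Crossing is an open condition on $(s,t)$, and both sides are continuous in $(s,t)$. The inequality therefore holds for all crossing pairs. Its right-hand side is positive because $\ell(a)\ell(b)<0$.
\end{proof}

\section{The expansion theorem for locally graph-like curves}\label{s:4}

\begin{theorem}\label{thm:graph}
Let $\gamma\in\cJ$ be nonconvex and satisfy \eqref{eq:graph}.
\begin{enumerate}
\item For every closed set $V\subset\T^2$ of admissible pairs there is an expansive bending $v$ with $\E_v>0$ on $V$ and $v'=\omega J\gamma'$ for a step function $\omega$.
\item There is a strictly expansive bending $v$ with $v'=\omega J\gamma'$ for a function $\omega$ of bounded variation. In particular, $v$ is Lipschitz.
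\end{enumerate}
\end{theorem}

For polygons this recovers \eqref{eq:CDR}. In view of Proposition~\ref{prop:bending}, we have to produce enough elements of $\cS\cap\cO$. We will show that the convex cone
\[
 \cG:=\cS+\cO
\]
contains both $-\delta_p$ and $\delta_p$ for every $p\notin\Gamma$. The first property says that mass at $p$ can be carried out of $C$. The second says that mass can be brought to $p$ from outside $C$.

\subsection{Cells}

\begin{definition}
A closed convex polygon $Q$ is a \emph{cell} if
\begin{itemize}
\item[(a)] $A:=\Gamma\cap Q$ is an arc that meets $\partial Q$ exactly at its two endpoints;
\item[(b)] through every locally exposed interior point $z$ of $A$ passes a line that leaves the two components of $A\setminus\{z\}$ in opposite open half-planes.
\end{itemize}
\end{definition}

A line as in (b) cuts $Q$ into two cells. In the next proof we repeatedly cut at a point far from the chord of the arc, as in the Douglas--Peucker algorithm \cite{DP}.

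\begin{lemma}\label{l:cell}
If $Q$ is a cell, then $Q\setminus\Gamma\subset\hull{\partial Q}$.
\end{lemma}

\begin{proof}
Let $H:=\hull{\partial Q}$, and suppose that some $p\in Q\setminus\Gamma$ is not in $H$. We construct cells $Q=Q_0\supset Q_1\supset\cdots$ with $p\in Q_k$ and $\partial Q_k\subset H$.

Given $Q_k$, let $A_k:=\Gamma\cap Q_k$ have endpoints $a_k,b_k$. The point $p$ is interior to $Q_k$, and
\begin{equation}\label{eq:inhull}
 p\in\conv A_k .
\end{equation}
Otherwise a line through $p$ would miss $A_k$, and its intersection with $Q_k$ would be a free segment with endpoints in $H$. Since $p\notin A_k$, it follows that $d_k:=\max_{A_k}\dist(\cdot,[a_k,b_k])>0$.

Lemma~\ref{l:exposed} gives a point $z_k\in A_k$ with
\begin{equation}\label{eq:far}
 \dist(z_k,[a_k,b_k])>d_k/2,
\end{equation}
and a line through $z_k$ that leaves $A_k\setminus\{z_k\}$ strictly on one side. The point $z_k$ is interior to $Q_k$, so it is locally exposed. By (F2), the intersection of this line with $Q_k$ is free. Hence $z_k\in H$.

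Now cut $Q_k$ along a line through $z_k$ as in (b). The cut consists of two segments joining $z_k$ to $\partial Q_k$. They are free by (F1), so they lie in $H$. We let $Q_{k+1}$ be the part that contains $p$.

The arcs $A_k$ decrease to an arc or a point $A_\infty$. The convergence holds in the Hausdorff distance, and the endpoints converge. By \eqref{eq:inhull}, $p\in\conv A_\infty\setminus A_\infty$. Thus $A_\infty$ is not contained in its chord, and $\lim_kd_k>0$. On the other hand, $z_k$ is an endpoint of $A_{k+1}$, so its distance from $\{a_k,b_k\}$ tends to zero. This contradicts \eqref{eq:far}.
\end{proof}

\begin{lemma}\label{l:cover}
If \eqref{eq:graph} holds, a neighbourhood of $\Gamma$ is covered by finitely many cells whose arcs have locally exposed endpoints.
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\R$ be the periodic set of parameters of locally exposed points.

\STEP{1: construction of a cell.}
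Let $\alpha\le\beta<\alpha+1$ satisfy $(\alpha,\beta)\cap\mathcal E=\emptyset$. By \eqref{eq:straight}, $S:=\gamma([\alpha,\beta])$ is a segment or a point. For small $\varepsilon>0$ the interval $I:=[\alpha-\varepsilon,\beta+\varepsilon]$ has length less than $1$, and for all $s\in I$
\begin{equation}\label{eq:sign}
\begin{aligned}
 \sign\xi_\alpha\big(\gamma(s)-\gamma(r)\big)&=\sign(s-r)&&\text{if }r\in[\alpha-\varepsilon,\alpha],\\
 \sign\xi_\beta\big(\gamma(s)-\gamma(r)\big)&=\sign(s-r)&&\text{if }r\in[\beta,\beta+\varepsilon].
\end{aligned}
\end{equation}
This is clear if $\alpha=\beta$. If $\alpha<\beta$, then $\xi_\alpha\circ\gamma$ is affine on $[\alpha,\beta]$ with positive slope. For small $\varepsilon$ it is therefore strictly increasing on $[\alpha-\varepsilon,\beta]$, and larger than $\xi_\alpha(\gamma(\alpha))$ on $[\beta,\beta+\varepsilon]$. The argument for $\xi_\beta$ is symmetric.

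Choose a closed rectangle $R$ with $S\subset\operatorname{int}R$ and $R\cap\Gamma\subset\gamma(I)$. Let $a\le\alpha$ and $b\ge\beta$, with $a<b$, be so close to $\alpha$ and $\beta$ that $[a,b]\subset I$ and $\gamma([a,b])\subset\operatorname{int}R$. Set
\[
 Q:=\big\{z\in R:\ \xi_\alpha(z-\gamma(a))\ge0,\ \ \xi_\beta(z-\gamma(b))\le0\big\}.
\]
By \eqref{eq:sign}, $\Gamma\cap Q=\gamma([a,b])$ and (a) holds. A locally exposed interior point of this arc has its parameter in $(a,\alpha]\cup[\beta,b)$, so a level line of $\xi_\alpha$ or $\xi_\beta$ gives (b). Thus $Q$ is a cell.

Near $\gamma(a)$ this cell coincides with the half-plane $\{\xi_\alpha(z-\gamma(a))\ge0\}$. Near $\gamma(b)$ it coincides with $\{\xi_\beta(z-\gamma(b))\le0\}$.

\STEP{2: covering.}
Fix $s_0\in\R$, and let $s_-:=\sup\big(\mathcal E\cap(-\infty,s_0)\big)$ and $s_+:=\inf\big(\mathcal E\cap(s_0,+\infty)\big)$. There are $a_0,b_0\in\mathcal E$, arbitrarily close to $s_-$ and $s_+$, with $a_0\le s_-$, $b_0\ge s_+$ and $a_0<s_0<b_0$.

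If $s_0\notin\mathcal E$, we apply Step 1 with $[\alpha,\beta]=[s_-,s_+]$ and $[a,b]=[a_0,b_0]$. The resulting cell contains $\gamma(s_0)$ in its interior.

If $s_0\in\mathcal E$, we apply it twice: with $[\alpha,\beta]=[s_-,s_0]$, $[a,b]=[a_0,s_0]$, and with $[\alpha,\beta]=[s_0,s_+]$, $[a,b]=[s_0,b_0]$. Near $\gamma(s_0)$ the two cells are the two half-planes bounded by a level line of $\xi_{s_0}$. Together they cover a neighbourhood of $\gamma(s_0)$.

In each case $\beta-\alpha<1$, since $\mathcal E$ has at least three points in each period. We conclude by compactness of $\Gamma$.
\end{proof}

\subsection{Leaving and entering the convex hull}

\begin{proposition}\label{prop:exit}
If \eqref{eq:graph} holds, then $-\delta_p\in\cG$ for every $p\notin\Gamma$.
\end{proposition}

\begin{proof}
We may assume $p\in C$, since otherwise $-\delta_p\in\cO$.

\STEP{1: a finite set of states.}
Let $B$ be a closed square with $C\subset\operatorname{int}B$. Cover $B$ by the cells of Lemma~\ref{l:cover} and by finitely many closed triangles disjoint from $\Gamma$. At each endpoint $z$ of the arc of a cell, choose a short segment as in (F2) centered at $z$.

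Let $K\subset\R^2\setminus\Gamma$ be the finite set formed by the endpoints of these segments, the vertices of the triangles, and those vertices of the cells that are not on $\Gamma$. Then $\hull K$ contains the triangles and the points $z$. By (F1) it contains the boundaries of the cells. Lemma~\ref{l:cell} now gives
\[
 B\setminus\Gamma\subset\hull K .
\]

\STEP{2: the Markov chain.}
Given $q\in C\setminus\Gamma$, split $\delta_q$ along a short segment contained in $B\setminus\Gamma$, and apply Lemma~\ref{l:hull} to both endpoints. We obtain a probability measure $\pi_q$ on $K$ with
\[
 \pi_q-\delta_q\in\cS,\qquad \kappa_q:=\int|z|^2\dd\pi_q(z)-|q|^2>0 .
\]
The inequality holds because $\int|z|^2\dd\mathfrak s>0$ for every splitting $\mathfrak s$.

Let $K_0:=(K\cap C)\cup\{p\}$ and $\kappa:=\min_{q\in K_0}\kappa_q>0$. Let $(X_n)$ be the Markov chain with $X_0=p$ and transition probabilities $\pi_q$, stopped at the first time $\mathsf n$ at which it leaves $C$. Each step before $\mathsf n$ increases the conditional expectation of $|X_n|^2$ by at least $\kappa$. Hence $\kappa\,\mathbb E[\mathsf n]\le\max_{z\in K}|z|^2$.

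In particular, the expected number $g(q)$ of visits to each $q\in K_0$ is finite. Summing the increments of the law of $X_n$ we get
\[
 \operatorname{law}(X_{\mathsf n})-\delta_p=\sum_{q\in K_0}g(q)\,(\pi_q-\delta_q)\in\cS .
\]
Since $\operatorname{law}(X_{\mathsf n})\in\cO$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:entrance}
If \eqref{eq:graph} holds and $\gamma$ is not convex, then $\delta_p\in\cG$ for every $p\in\R^2$.
\end{proposition}

\begin{proof}
Let $Y:=\{p:\delta_p\in\cG\}$. Formula \eqref{eq:split} reads $\vartheta\delta_a=\mathfrak s+\delta_p-(1-\vartheta)\delta_b$, where $p=\vartheta a+(1-\vartheta)b$. By Proposition~\ref{prop:exit} we deduce:
\begin{equation}\label{eq:rule}
 \text{if $[a,b]$ is free, $b\notin\Gamma$, and an interior point of $[a,b]$ is in $Y$, then $a\in Y$.}
\end{equation}
In particular, an open disc that is disjoint from $\Gamma$ and meets $Y$ is contained in $Y$. Each of $\Omega^\pm$ is thus either contained in $Y$ or disjoint from it. As $Y\supset\R^2\setminus C$, we get $\Omega^-\subset Y$.

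Next let $z=\gamma(s)$, and use $\xi_s$ as abscissa. In a suitable small rectangle centered at $z$, the set $\Gamma$ is the graph of a continuous function. Since $z\in\partial\Omega^-$, the region above the graph or the one below it lies in $\Omega^-$. So a short vertical segment starting at $z$ lies in $\Omega^-\cup\{z\}$, and \eqref{eq:rule} gives $z\in Y$. Thus $\Gamma\subset Y$.

It remains to find one point of $Y$ in $\Omega^+$. This set is polygonally connected and not convex. Hence it contains two segments $[q,a]$, $[q,b]$ such that $[a,b]\not\subset\Omega^+$; the three points are not collinear. Prolonging the two segments slightly beyond $a$ and $b$, we may assume that the triangle $D=\conv\{a,q,b\}$ has an interior point outside $\Omega^+$.

Apply Lemma~\ref{l:exposed} to $F=D\setminus\Omega^+$ and $S=[a,b]$. The resulting point $z\in F$ is interior to $D$, and a small closed half-disc at $z$ is contained in $\Omega^+\cup\{z\}$. So $z\in\Gamma\subset Y$, and the diameter of the half-disc is a free segment with endpoints in $\Omega^+$. By \eqref{eq:rule} these endpoints belong to $Y$.
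\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}
Let $(s,t)$ be admissible, and pick $p\in[\gamma(s),\gamma(t)]\setminus\Gamma$. Choose a short segment $[a,b]$ with midpoint $p$ that is disjoint from $\Gamma$ and crosses $[\gamma(s),\gamma(t)]$. Let $\mathfrak s:=\frac12\delta_a+\frac12\delta_b-\delta_p$.

By Propositions~\ref{prop:exit} and~\ref{prop:entrance}, $-\mathfrak s\in\cG$. This means that $\mathfrak s+m\in\cO$ for some $m\in\cS$. Proposition~\ref{prop:bending} gives an expansive bending $v$, with a step function $\omega$, such that $\E_v(s,t)>0$.

The open sets $\{\E_v>0\}$ obtained in this way cover all admissible pairs. Finitely many of them cover $V$, and the sum of the corresponding bendings proves (1). Countably many of them, associated with bendings $v_j$ and measures $\lambda_j$, cover all admissible pairs. Then
\[
 v:=\sum_{j\ge1}\frac{2^{-j}}{1+|\lambda_j|(\Gamma)}\,v_j
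\]
is strictly expansive. It has the form \eqref{eq:v} for a finite signed measure $\lambda$, which proves (2). \qed

\section{An infinitesimally locked curve}\label{s:5}

We now show that \eqref{eq:graph} cannot be dropped even at one point.

\begin{theorem}\label{thm:locked}
There is a nonconvex rectifiable Jordan curve, locally polygonal outside a single point, all of whose expansive bendings are rigid. In particular, \textup{(C1)} is false.
\end{theorem}

\subsection{The curve}
Let $(u_k,n_k):=(e_1,e_2)$ for even $k\ge0$ and $(u_k,n_k):=(e_2,e_1)$ for odd $k$. With $\varepsilon_k:=2^{-k-13}$, define
\begin{gather*}
 O:=(0,0),\qquad W:=(-1,-1),\qquad Z:=(0,-\tfrac14),\\
 P_k:=2^{-k}u_k,\qquad T_k:=2^{-k}\big(\tfrac18u_k-\varepsilon_kn_k\big),\qquad P_k':=2^{-k-1}u_k .
\end{gather*}
Let $\Gamma$ be the polygonal line with consecutive vertices
\[
 O,\ W,\ Z,\ P_0,\ T_0,\ P_0',\ P_1,\ T_1,\ P_1',\ P_2,\ \dots
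\]
It has finite length and closes up at $O$. It runs back and forth between the two positive half-axes, and at each visit it makes a thin hairpin $H_k:=[P_k,T_k]\cup[T_k,P_k']$ pointing towards $O$. The tip $T_k$ reaches past $P_{k+2}$, where the next hairpin along the same axis starts.

\begin{lemma}\label{l:simple}
$\Gamma$ is a Jordan curve. Its convex hull is the triangle
\[
 \Delta:=\conv\{W,P_0,P_1\}=\{(x,y):\ x+2y\le1,\ \ x-2y\le1,\ \ 2y-3x\le1\}.
\]
All vertices other than $W,P_0,P_1$ lie in $\frac12\Delta$, and $\Gamma\setminus\{W,P_0,P_1\}\subset\operatorname{int}\Delta$.
\end{lemma}

\begin{proof}
The edge $[P_k',P_{k+1}]$ is the part of the line $x+y=2^{-k-1}$ in the closed first quadrant. These edges are therefore pairwise disjoint, and the points $P_k,P_k'$ are all distinct.

Apart from its endpoints, $H_k$ lies in the open fourth quadrant for even $k$, and in the open second quadrant for odd $k$. Let $j>k$ have the same parity as $k$. Every $z\in H_j$ satisfies
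\[
 z\cdot u_k\le\tfrac14\,2^{-k},\qquad |z\cdot n_k|\le\tfrac14\,2^{-k}\varepsilon_k .
\]
The points of $H_k$ that satisfy the first inequality have $|z\cdot n_k|\ge\frac23\,2^{-k}\varepsilon_k$. Hence the hairpins are pairwise disjoint.

The edge $[Z,P_0]$ lies on the line $x-4y=1$, while $x-4y<1$ at all vertices after $P_0$. Finally, $[O,W]\cup[W,Z]$ lies in the open third quadrant, except for $O$ and $Z$. So the curve is simple.

The inclusion of the vertices in $\frac12\Delta$ is read off the three inequalities. The last assertion follows because every edge has an endpoint in $\frac12\Delta$.
\end{proof}

In particular, $\Gamma$ is not convex.

\subsection{Proof of Theorem~\ref{thm:locked}}
We regard an expansive bending as a map $w\colon\Gamma\to\R^2$. We only use the following properties:
\begin{equation}\label{eq:w}
\begin{gathered}
 (w(z)-w(z'))\cdot(z-z')\ge0\ \text{ for all }z,z'\in\Gamma,\quad\text{with equality if $[z,z']$ is an edge},\\
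 \text{and $w$ is continuous at $O$.}
\end{gathered}
\end{equation}
The equality follows by integrating $v'\cdot\gamma'=0$ along the edge.

Since $[O,W]$ is an edge, we may subtract a rigid field and assume $w(O)=w(W)=0$. We set
\[
 \rho_k:=w(P_k)\cdot u_k,\qquad \rho:=\max\{\rho_0,\rho_1\},\qquad M:=\sup\{|w(z)|:\ z\text{ a vertex of }\Gamma\}.
\]
By \eqref{eq:w} for the pair $(P_k,O)$ we have $\rho_k\ge0$.

\smallskip\noindent\textbf{Claim 1:} \emph{$|w(P_0)|\le7\rho$ and $|w(P_1)|\le7\rho$.}

Write $w(P_0)=(\rho_0,\sigma_0)$ and $w(P_1)=(\sigma_1,\rho_1)$. For the three sides of $\Delta$, \eqref{eq:w} gives
\[
 \sigma_0\ge-2\rho_0,\qquad \sigma_1\ge-\tfrac32\rho_1,\qquad \sigma_0+2\sigma_1\le2\rho_0+\rho_1 .
\]
Hence $|\sigma_0|\le6\rho$ and $|\sigma_1|\le\frac52\rho$, and the claim follows.

\smallskip\noindent\textbf{Claim 2:} \emph{for every $z\in\Gamma$,}
\begin{equation}\label{eq:interior}
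 \dist(z,\partial\Delta)\,|w(z)|\le7\sqrt5\,\rho .
\end{equation}
\emph{In particular, $M\le119\rho$.}

The diameter of $\Delta$ is $\sqrt5$. If $z'$ is a vertex of $\Delta$, then \eqref{eq:w} and Claim 1 give
\[
 w(z)\cdot(z'-z)\le w(z')\cdot(z'-z)\le7\sqrt5\,\rho .
\]
The left-hand side is affine in $z'$, so it is at most $7\sqrt5\,\rho$ for all $z'\in\Delta$. This yields \eqref{eq:interior}.

The triangle $\Delta$ contains the disc of radius $1/\sqrt{13}$ about $O$. Therefore $\dist(z,\partial\Delta)\ge1/(2\sqrt{13})$ for $z\in\frac12\Delta$. By Lemma~\ref{l:simple} and Claim 1, $M\le14\sqrt{65}\,\rho\le119\rho$.

\smallskip\noindent\textbf{Claim 3:} \emph{$\rho_k\le\rho_{k+2}+19\,\varepsilon_kM$ for every $k\ge0$.}

We have
\[
 P_k-T_k=2^{-k}\big(\tfrac78u_k+\varepsilon_kn_k\big),\qquad
 P_{k+2}-T_k=2^{-k}\big(\tfrac18u_k+\varepsilon_kn_k\big).
\]
The equality in \eqref{eq:w} for the edge $[P_k,T_k]$ gives
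\[
 \rho_k\le w(T_k)\cdot u_k+\tfrac{16}7\,\varepsilon_kM .
\]
Since $u_{k+2}=u_k$, the inequality for the pair $(P_{k+2},T_k)$ gives
\[
 w(T_k)\cdot u_k\le\rho_{k+2}+16\,\varepsilon_kM .
\]
Adding the two estimates proves the claim.

\smallskip\noindent\textbf{Conclusion of the proof.}
By continuity at $O$, $\rho_k\to0$. We sum Claim 3 over even $k$, and separately over odd $k$. As $\sum_k\varepsilon_k=2^{-12}$, Claim 2 yields
\[
 \rho\le19\cdot2^{-12}M\le\frac{2261}{4096}\,\rho .
\]
Thus $\rho=0$. By Claim 1, $w$ vanishes at the vertices of $\Delta$. By \eqref{eq:interior} and Lemma~\ref{l:simple}, it vanishes on the rest of $\Gamma$. \qed

\begin{remark}
The curve $\Gamma$ does have unfoldings, by \cite[Thm.~2.2]{Pardon}, but none of them has a nonrigid initial velocity in the uniform norm. Indeed, the distance between the endpoints of an edge cannot decrease and cannot exceed the length of the edge, so it is constant. Every uniform limit of $(h_\tau-h_0)/\tau$ along a sequence $\tau\downarrow0$ therefore satisfies \eqref{eq:w}.
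\end{remark}

\begin{remark}
The obstruction is local. The edges $[W,Z]$ and $[Z,P_0]$ play no role in the estimates. Hence no rectifiable Jordan curve that contains a similar copy of the remaining arc has a strictly expansive bending.
\end{remark}

\section{Time regularity of unfoldings}\label{s:6}

We endow $\cJ$ with the uniform distance. It is a Baire space by Lemma~\ref{l:baire}, so its residual subsets are dense.

\begin{theorem}\label{thm:generic}
There is a residual set of curves $\gamma\in\cJ$ for which every unfolding $h$ has the following properties.
\begin{enumerate}
\item The set of $s\in\T$ whose trajectory $\tau\mapsto h_\tau(s)$ belongs to $C^{1,\alpha}([0,1];\R^2)$ for some $\alpha>0$ is meagre.
\item The path $\tau\mapsto h_\tau$ has infinite length in $W^{1,1}$:
\[
 \sup\Big\{\sum_{i=1}^m\|h'_{\tau_i}-h'_{\tau_{i-1}}\|_{L^1(\T)}:\ 0=\tau_0<\dots<\tau_m=1\Big\}=+\infty .
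\]
\end{enumerate}
In particular, \textup{(C2)} is false.
\end{theorem}

By (1), (C2) fails in every space of curves on which point evaluations are continuous. This includes the space used in \cite{Pardon}, of Lipschitz curves with the weak$^*$ topology.

\subsection{The angle of a chord}
Let $\Sigma:=\{(s,t):0\le s<t<1\}$. Since $\Sigma$ is convex, for $\gamma\in\cJ$ the argument of $\gamma(t)-\gamma(s)$ has a continuous determination $\Theta_\gamma\colon\Sigma\to\R$, unique up to a constant. For an interval $I=[s,t]$ we write $c_\gamma(I):=\gamma(t)-\gamma(s)$ and $\Theta_\gamma(I):=\Theta_\gamma(s,t)$.

\begin{lemma}\label{l:osc}
If $\gamma$ is convex, the oscillation of $\Theta_\gamma$ on $\Sigma$ is at most $2\pi$.
\end{lemma}

\begin{proof}
Every point of $\Gamma$ has a supporting line. So the oscillation of $\Theta_\gamma$ in each variable separately is at most $\pi$. Two points $(s,t)$ and $(s',t')$ of $\Sigma$ with $s\le s'$ can be compared through $(s,t')\in\Sigma$.
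\end{proof}

Let $\varrho_N:=1/(N\log N)$. Given an open interval $U\subset(0,1)$ and $n\ge2$, we denote by $\cU(U,n)$ the set of $\gamma\in\cJ$ with the following property. For some $N\ge n$ there are closed intervals $I_1,\dots,I_N,I_1',\dots,I_N'\subset U$, with pairwise disjoint interiors, such that
\begin{equation}\label{eq:wound}
 |c_\gamma(I_j)|>\varrho_N,\qquad |c_\gamma(I'_j)|>\varrho_N,\qquad
 \Theta_\gamma(I_j)-\Theta_\gamma(I_j')>2\pi(2N+1)\qquad\text{for }j=1,\dots,N .
\end{equation}

\begin{lemma}\label{l:dense}
The set $\cU(U,n)$ is open and dense in $\cJ$.
\end{lemma}

\begin{proof}
The difference in \eqref{eq:wound} is the increment of the argument of $\gamma(t)-\gamma(s)$ along a fixed segment in $\Sigma$. This function does not vanish on the segment, so the increment is continuous in $\gamma$. Hence $\cU(U,n)$ is open. To prove density, fix $\gamma\in\cJ$ and $s_0\in U$.

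\STEP{1: a straight piece.}
Let $D$ be a small closed disc centered at $\gamma(s_0)$. Let $s_-<s_+$ be the first and the last parameter in $[0,1]$ at which $\gamma$ lies in $D$. Since $\gamma$ is injective, $s_\pm\to s_0$ as the radius of $D$ tends to zero. We replace $\gamma([s_-,s_+])$ by the chord of $D$ with the same endpoints. This gives a Jordan curve that meets $D$ only in that chord.

\STEP{2: a double spiral.}
Take a complex coordinate centered at the midpoint of the chord, such that the chord runs along the real axis in the positive direction. Let $N\ge n$ be so large that $\{|z|\le2\varrho\}\subset\operatorname{int}D$, where $\varrho:=\varrho_N$. Let $\chi$ equal $7\pi N$ on $[0,\varrho]$, vanish on $[2\varrho,\infty)$, and be affine in between.

We apply the homeomorphism $z\mapsto ze^{i\chi(|z|)}$ to the curve. It replaces a segment by an arc of length at most $4\varrho(1+7\pi N)$, which tends to zero as $N\to\infty$. The new curve contains the spiral $z(r)=re^{i\chi(r)}$, $\varrho\le r\le2\varrho$. For $r<r'$,
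\[
 z(r')-z(r)=e^{i\chi(r')}\big(r'-re^{i(\chi(r)-\chi(r'))}\big),
\]
and the factor in brackets has positive real part. Up to a constant independent of $r,r'$, the angle of this chord is therefore $\chi(r')$ plus the principal argument of that factor.

Let $r_j:=\varrho\,(1+\frac j{7N})$ for $j=0,\dots,7N$, so that $\chi(r_j)=\pi(7N-j)$. For $(r,r')=(r_{j-1},r_j)$ the factor equals $r_j+r_{j-1}$. Thus the $j$-th chord has length at least $2\varrho$, and its angle is $-\pi j$ up to a common constant. For $j=1,\dots,N$, the angles of the $j$-th and of the $(j+6N)$-th chord differ by $6\pi N>2\pi(2N+1)$.

\STEP{3: normalization.}
We dilate the new curve about $\gamma(0)$ to length one, and parametrize it by arc length starting from $\gamma(0)$. Let the radius of $D$ tend to zero and $N\to\infty$. Then the dilation factor tends to $1$, the curves converge uniformly to $\gamma$, and the parameters of the spiral tend to $s_0$. So the curves eventually belong to $\cU(U,n)$.
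\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
Let $\gamma$ belong to $\cU(U,n)$ for all $n\ge2$ and all intervals $U$ with rational endpoints. By Lemma~\ref{l:dense}, these curves form a residual set. Let $h$ be an unfolding of $\gamma$. We can choose $\Theta_{h_\tau}(s,t)$ jointly continuous on $[0,1]\times\Sigma$.

Fix $U$, and take $N$ and $I_j,I_j'$ as in \eqref{eq:wound}; here $N$ can be arbitrarily large. By Lemma~\ref{l:osc}, the difference $\Theta_{h_\tau}(I_j)-\Theta_{h_\tau}(I'_j)$ decreases by more than $4\pi N$ between $\tau=0$ and $\tau=1$. So one of its two terms changes by more than $2\pi N$. Let $c_j(\tau)$ be the corresponding chord of $h_\tau$. Since distances do not decrease,
\begin{equation}\label{eq:turns}
 |c_j|\ge\varrho_N\ \text{ on }[0,1],\qquad\text{and the argument of $c_j$ changes by at least $2\pi N$.}
\end{equation}

\STEP{1: proof of \textup{(1)}.}
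Denote by $[\,\cdot\,]_\alpha$ the H\"older seminorm on $[0,1]$. For $k\ge1$ let $F_k$ be the set of $s$ whose trajectory is of class $C^1$ and satisfies $[\partial_\tau h_\tau(s)]_{1/k}\le k$. The set in (1) is $\bigcup_kF_k$, and each $F_k$ is closed by the Arzel\`a--Ascoli theorem.

Suppose that $F_k$ contains one of the intervals $U$. The chord $c_1$ associated with $U$ is a difference of two trajectories, so $[\dot c_1]_{1/k}\le2k$. On the other hand, \eqref{eq:turns} and Lemma~\ref{l:holder} give
\[
 [\dot c_1]_{1/k}\ge4\varrho_NN^{1+1/k}=\frac{4N^{1/k}}{\log N}.
\]
This is a contradiction for large $N$. Hence every $F_k$ is nowhere dense.

\STEP{2: proof of \textup{(2)}.}
The chords $c_1,\dots,c_N$ come from intervals with disjoint interiors. Therefore
\[
 \sum_{j=1}^N|c_j(\tau)-c_j(\tilde\tau)|\le\|h'_\tau-h'_{\tilde\tau}\|_{L^1(\T)}\qquad\text{for all }\tau,\tilde\tau\in[0,1].
\]
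The supremum in (2) is thus at least the sum of the lengths of the paths $c_j$. By \eqref{eq:turns}, each of them has length at least $2\pi N\varrho_N$. The sum is at least $2\pi N/\log N$, which tends to infinity with $N$. \qed

\begin{remark}
Theorem~\ref{thm:generic} does not exclude unfoldings that are Lipschitz, or $C^1$, in time with respect to the uniform norm. We do not know whether every rectifiable Jordan curve has one.
\end{remark}

\appendix

\section{Two auxiliary lemmas}

\begin{lemma}\label{l:baire}
With the uniform distance, $\cJ$ is a Baire space.
\end{lemma}

\begin{proof}
The $1$-Lipschitz maps $\T\to\R^2$ form a complete metric space. Such a map belongs to $\cJ$ if and only if, for every $n\ge2$, its length exceeds $1-\frac1n$ and
\[
 \min\big\{|\gamma(s)-\gamma(t)|:\ \dist_\T(s,t)\ge\tfrac1n\big\}>0 .
\]
Both conditions are open, the first one by lower semicontinuity of the length. So $\cJ$ is a $G_\delta$ subset of a complete metric space.
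\end{proof}

\begin{lemma}\label{l:holder}
Let $c\in C^1([0,1];\R^2)$ satisfy $|c|\ge\varrho>0$, and suppose that its argument changes by at least $2\pi N$ for an integer $N\ge1$. Then $[\dot c]_\alpha\ge4\varrho N^{1+\alpha}$ for every $\alpha\in(0,1]$.
\end{lemma}

\begin{proof}
After a rotation and a reflection, the argument starts at $0$ and reaches $2\pi N$. Consider the first times at which it equals $0,2\pi,\dots,2\pi N$. Two consecutive ones, say $\tau_1<\tau_3$, are at distance at most $1/N$. At some $\tau_2\in(\tau_1,\tau_3)$ the argument is an odd multiple of $\pi$.

The first coordinate $x$ of $c$ satisfies $x(\tau_1),x(\tau_3)\ge\varrho$ and $x(\tau_2)\le-\varrho$. By the mean value theorem, $\dot x\le-2\varrho N$ at one point of $[\tau_1,\tau_3]$ and $\dot x\ge2\varrho N$ at another. These points are at distance at most $1/N$, which gives the estimate.
\end{proof}

\begin{thebibliography}{99}

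\bibitem{Ashton}
{\sc T.~Ashton}, {\em Exploring continuous tensegrities}, 2007. arXiv:0704.2784.

\bibitem{Trees}
{\sc T.~Biedl, E.~Demaine, M.~Demaine, S.~Lazard, A.~Lubiw, J.~O'Rourke, S.~Robbins, I.~Streinu, G.~Toussaint, and S.~Whitesides}, {\em A note on reconfiguring tree linkages: trees can lock}, Discrete Appl. Math., 117 (2002), pp.~293--297.

\bibitem{CDIO}
{\sc J.~H. Cantarella, E.~D. Demaine, H.~N. Iben, and J.~F. O'Brien}, {\em An energy-driven approach to linkage unfolding}, in Proceedings of the 20th Annual Symposium on Computational Geometry, ACM, 2004, pp.~134--143.

\bibitem{CDR2}
{\sc R.~Connelly, E.~D. Demaine, and G.~Rote}, {\em Infinitesimally locked self-touching linkages with applications to locked trees}, in Physical Knots, vol.~304 of Contemp. Math., Amer. Math. Soc., 2002, pp.~287--311.

\bibitem{CDR}
{\sc R.~Connelly, E.~D. Demaine, and G.~Rote}, {\em Straightening polygonal arcs and convexifying polygonal cycles}, Discrete Comput. Geom., 30 (2003), pp.~205--239.

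\bibitem{DP}
{\sc D.~H. Douglas and T.~K. Peucker}, {\em Algorithms for the reduction of the number of points required to represent a digitized line or its caricature}, The Canadian Cartographer, 10 (1973), pp.~112--122.

\bibitem{MP}
{\sc J.~Matou\v{s}ek and P.~Plech\'a\v{c}}, {\em On functional separately convex hulls}, Discrete Comput. Geom., 19 (1998), pp.~105--130.

\bibitem{Muller}
{\sc S.~M\"uller}, {\em Variational models for microstructure and phase transitions}, in Calculus of Variations and Geometric Evolution Problems, vol.~1713 of Lecture Notes in Math., Springer, 1999, pp.~85--210.

\bibitem{Pardon}
{\sc J.~Pardon}, {\em On the unfolding of simple closed curves}, Trans. Amer. Math. Soc., 361 (2009), pp.~1749--1764. arXiv:0809.1404.

\bibitem{Rockafellar}
{\sc R.~T. Rockafellar}, {\em Convex Analysis}, Princeton University Press, 1970.

\bibitem{RSS}
{\sc G.~Rote, F.~Santos, and I.~Streinu}, {\em Expansive motions and the polytope of pointed pseudo-triangulations}, in Discrete and Computational Geometry, vol.~25 of Algorithms Combin., Springer, 2003, pp.~699--736.

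\bibitem{Streinu}
{\sc I.~Streinu}, {\em Pseudo-triangulations, rigidity and motion planning}, Discrete Comput. Geom., 34 (2005), pp.~587--635.

\end{thebibliography}

\end{document}
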